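\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\FRad}{FRad}
\DeclareMathOperator{\re}{Re}

\title{Effective Hilbert--Schmidt rigidity and stability\\ for amenable groups}
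\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an approximate unitary representation of any finitely generated amenable group is determined, up to conjugacy and a polynomial, dimension-free error, by its Gram matrix on a single F\o lner set. We deduce effective versions of Connes' hyperfiniteness theorem for approximate representations and of the Hadwin--Shulman character criterion for Hilbert--Schmidt stability. As an application, $A\wr\Z^m$ is polynomially stable in large dimension for every finitely generated abelian group $A$. The main tool is a polynomial rounding theorem for unital quantum channels, proved by a random walk on noncommutative inner functions.
\end{abstract}

\section{Introduction}

For $a\in M_d(\C)$ put $\tr(a)=\frac1d\Tr(a)$ and $\|a\|_{\HS}=\sqrt{\tr(a^*a)}$. A group is \emph{Hilbert--Schmidt stable} if its approximate unitary representations are close to genuine ones in this norm, uniformly in $d$. For amenable groups there is a complete qualitative criterion, due to Hadwin and Shulman \cite{HS}: stability holds exactly when every trace is a pointwise limit of finite-dimensional traces. Behind it is Connes' theorem \cite{Con}, which implies that approximate representations with the same limiting trace are asymptotically conjugate (see also \cite{Jung}).

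This argument passes through ultraproducts and gives no bounds. Dogon and Vidick \cite{DV} identify this as the reason that so few quantitative stability results are known. They obtain polynomial bounds for the lamplighter group by a direct dynamical construction. In this paper we make the general argument effective, for all finitely generated amenable groups and all traces.

Let $\Gamma$ be generated by a finite symmetric set $S$. A nonempty finite set $F\subset\Gamma$ is \emph{$\eps$-F\o lner} if $|sF\setminus F|\le\eps|F|$ for all $s\in S$. An \emph{$(F,\delta)$-representation} is a map $\varphi:F\cup S\to U(d)$ such that
\[
\|\varphi(sg)-\varphi(s)\varphi(g)\|_{\HS}\le\delta\qquad\text{whenever }s\in S\text{ and }g,sg\in F.
\]
Its \emph{Gram matrix} is the positive matrix of trace one
\[
\rho_F(\varphi)=\frac1{|F|}\Big[\tr\big(\varphi(g)^*\varphi(h)\big)\Big]_{g,h\in F}.
\]
We compare Gram matrices in the trace norm $\|a\|_1=\Tr|a|$. Unless stated otherwise, constants $C$ depend only on $|S|$.

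\begin{theorem}[Rigidity]\label{thm:rigid}
Let $F\subset\Gamma$ be $\eps$-F\o lner. For every $d$ and any two $(F,\delta)$-representations $\varphi,\psi$ of dimension $d$, there is $w\in U(d)$ with
\[
\max_{s\in S}\|w\varphi(s)w^*-\psi(s)\|_{\HS}\le C\big(\eps+\delta^2+\|\rho_F(\varphi)-\rho_F(\psi)\|_1\big)^{1/40}.
\]
\end{theorem}

Only one F\o lner set is used, and neither its size nor the dimension enters the bound. One can also reconstruct $\varphi$ from its Gram matrix, which gives an effective form of hyperfiniteness.

\begin{theorem}[Hyperfiniteness]\label{thm:blocks}
Let $0<\eps\le1$, let $F$ be $\eps$-F\o lner, and let $\varphi$ be an $(F,\delta)$-representation of dimension $d$. There are an orthogonal decomposition of $\C^d$ into subspaces of dimension at most $|F|/\eps$, and unitaries $v_s$ preserving each subspace, such that
\[
\max_{s\in S}\|\varphi(s)-v_s\|_{\HS}\le C(\eps+\delta^2)^{1/80}.
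\]
If $d\ge|F|/\eps$, the subspaces can be taken of dimension at most $|F|$.
\end{theorem}

The closest earlier effective result is due to Burton, Chaudkhari, Juschenko and Muliarchyk \cite{BCJM}. They show that approximate representations whose trace is close to the \emph{regular} trace are close to permutation models, using a recursively chosen sequence of F\o lner sets. Stability requires control of all traces. For bounded-degree graphs, the counterpart of Theorem \ref{thm:rigid} is the theorem of Newman and Sohler \cite{NS}, and amenable groups are known to be testable in permutations \cite{BLM}. Corollary \ref{cor:test} is a unitary version of the latter fact with explicit bounds.

We now turn to stability. Let $B(R)$ be the ball of radius $R\ge1$ in $\Gamma$. As in \cite{DV}, the \emph{local} and \emph{global defects} of $\varphi:B(R)\to U(d)$ are
\[
L_R(\varphi)=\max_{g,h,gh\in B(R)}\|\varphi(gh)-\varphi(g)\varphi(h)\|_{\HS},\qquad
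G(\varphi)=\min_{\pi}\max_{s\in S}\|\varphi(s)-\pi(s)\|_{\HS},
\]
where $\pi$ runs over representations $\Gamma\to U(d)$. The stability radius and rate \cite{BM,DLV,DV} record which $R$ and which bound on $L_R$ force $G$ to be small.

A \emph{state} on $\Gamma$ is a positive definite function $\omega$ with $\omega(1)=1$. Put $\omega^g(h)=\omega(g^{-1}hg)$. We call $\omega$ \emph{$\eta$-invariant} if $\|\omega^s-\omega\|\le\eta$ for all $s\in S$, in the dual norm of $C^*(\Gamma)$. The $0$-invariant states are the traces. A \emph{finite-dimensional trace} is a convex combination of functions $\tr\circ\pi$, with $\pi$ a finite-dimensional unitary representation. For any function $f$ on $\Gamma$, write $\rho_F(f)=|F|^{-1}[f(g^{-1}h)]_{g,h\in F}$.

\begin{definition}
The group $\Gamma$ has the \emph{stability property} $\St(R,\delta,\kappa)$ if, for all sufficiently large $d$, every $\varphi:B(R)\to U(d)$ with $L_R(\varphi)\le\delta$ has $G(\varphi)\le\kappa$.

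It has the \emph{closing property} $\Cl(r,\eta,\gamma)$ if, for every $\eta$-invariant state $\omega$ and every nonempty $F\subset B(r)$, some finite-dimensional trace $\chi$ satisfies $\|\rho_F(\omega)-\rho_F(\chi)\|_1\le\gamma$.
\end{definition}

Let $\FRad(\eps)$ be the least $r\ge1$ such that $B(r)$ contains an $\eps$-F\o lner set.

\begin{theorem}[Effective character criterion]\label{thm:criterion}
Let $\Gamma$ be amenable, and let all error parameters lie in $(0,1]$.
\begin{enumerate}
\item[(i)] Suppose $\Cl(r,\eta,\gamma)$ holds with $r\ge\FRad(\gamma)$. Then $\St(R,\delta,C\gamma^{1/40})$ holds with
\[
\delta=\eta\gamma/4,\qquad R=r+\FRad(\delta^2/r).
\]
If the traces $\chi$ only involve representations of dimension at most $D$, then ``sufficiently large'' can be taken to mean $d\ge D|B(r)|^2/\gamma$.
\item[(ii)] Suppose $\St(R,\delta,\kappa)$ holds. Then $\Cl(r,\eta,3r\kappa)$ holds for every $r\ge1$, with $\eta=(\delta\kappa)^4/(400R)$.
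\end{enumerate}
\end{theorem}

Suppose that $\FRad(\eps)$ is bounded by a polynomial in $1/\eps$. Then stability in large dimension holds with polynomial radius and rate \emph{if and only if} $\Cl(r,\eta,1/r)$ holds with $1/\eta$ polynomial in $r$. For an arbitrary amenable $\Gamma$, the theorem recovers the Hadwin--Shulman criterion: limits of $\eta$-invariant states as $\eta\to0$ are traces, and any bounded range of dimensions is handled by compactness.

We illustrate the criterion with wreath products, whose qualitative stability was proved by Levit and Vigdorovich \cite{LV}.

\begin{theorem}\label{thm:wreath}
Let $A$ be a finitely generated abelian group, and let $\Gamma=A\wr\Z^m$ with its standard generators. There is $C=C(\Gamma,S)$ with the following property. If $0<\kappa\le1/2$, $R\ge\kappa^{-C}$ and $d\ge\exp(\kappa^{-C})$, then every $\varphi:B(R)\to U(d)$ with $L_R(\varphi)\le\kappa^C$ has $G(\varphi)\le\kappa$.
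\end{theorem}

Theorems \ref{thm:rigid} and \ref{thm:blocks} hold in every dimension, as does the form of the criterion in Corollary \ref{cor:alld}. The threshold in Theorems \ref{thm:criterion} and \ref{thm:wreath} is used only to round the weights of $\chi$ to integer multiplicities. Below it, the conclusions hold for an amplification $\varphi\otimes I_k$. Thus Theorem \ref{thm:wreath} covers more groups than \cite{DV}, such as $\Z\wr\Z$ and $\Z/2\wr\Z^2$, but does not contain the result of \cite{DV} in small dimensions. We do not claim that our exponents are optimal.

\subsection*{On the proof}

We follow the outline of Haagerup's proof of Connes' theorem \cite{Haa}: first relate two tuples of unitaries by a unital trace-preserving completely positive map, and then replace that map by a unitary conjugation. We need polynomial bounds in both steps.

\paragraph{Gram matrices.}
An $(F,\delta)$-representation is approximately a compression of a multiple of the translation action on $\ell^2(F)$. This dilation is familiar from uniform stability \cite{GH,DOT}. The density matrix it induces on $\ell^2(F)$ is exactly $\rho_F(\varphi)$. Two dilations with the same density can be glued into a channel, at a cost linear in their defects. The choice of the trace norm matters: Appendix \ref{sec:lower} shows that pointwise comparison of characters cannot give polynomial bounds.

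\paragraph{Rounding channels.}
For $u,v\in U(d)^S$, define the \emph{energy} of $a\in M_d(\C)$ by
\[
\En(a)=\frac1{|S|}\sum_{s\in S}\|au_s-v_sa\|_{\HS}^2.
\]

\begin{theorem}[Rounding]\label{thm:round}
Let $a_1,\dots,a_n\in M_d(\C)$ satisfy $\sum a_i^*a_i=\sum a_ia_i^*=I$ and $\sum\En(a_i)\le\delta$. Then there is $w\in U(d)$ with $\En(w)\le10\,\delta^{1/20}$.
\end{theorem}

This is a polynomial version, for matrices, of Haagerup's theorem on $\delta$-related tuples \cite[\S4]{Haa}. We regard $\sum a_iz_i$ as an inner function of noncommuting variables and apply small random M\"obius transformations to it. Its constant term approaches the unitary group exponentially fast, while its energy grows at most exponentially.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} collects matrix inequalities, and Section \ref{sec:round} proves the rounding theorem. Theorems \ref{thm:rigid} and \ref{thm:blocks} are proved in Section \ref{sec:main}, the character criterion in Section \ref{sec:criterion}, and Theorem \ref{thm:wreath} in Section \ref{sec:wreath}.

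\section{Preliminaries}\label{sec:prelim}

\subsection*{Standing notation}

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the unnormalized Schatten norms, $\|\cdot\|_{\op}$ for the operator norm, and $|a|=(a^*a)^{1/2}$. A \emph{density} is a positive finite-rank operator of trace one. Inner products are linear in the second variable. The left regular representation of $\Gamma$ is $\lambda$.

We use the Araki--Yamagami inequality \cite{AY}, for rectangular matrices $a,b$ of the same size, and the Powers--St\o rmer inequality \cite{PS}, for positive finite-rank operators $\rho,\sigma$:
\begin{align}
\big\||a|-|b|\big\|_2^2&\le2\|a-b\|_2^2,\label{eq:AY}\\
\|\rho^{1/2}-\sigma^{1/2}\|_2^2&\le\|\rho-\sigma\|_1.\label{eq:PS}
\end{align}

\subsection{Gram matrices}

\begin{lemma}\label{lem:gram}
Let $(\xi_i)$ and $(\zeta_i)$ be finite families of vectors with $\sum\|\xi_i\|^2=\sum\|\zeta_i\|^2=1$. Then
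\[
\big\|[\langle\xi_i,\zeta_j\rangle]\big\|_1\le1,\qquad
\big\|[\langle\xi_i,\xi_j\rangle]-[\langle\zeta_i,\zeta_j\rangle]\big\|_1\le2\Big(\sum\|\xi_i-\zeta_i\|^2\Big)^{1/2}.
\]
If $f$ is a Hermitian functional on $C^*(\Gamma)$, $g_i\in\Gamma$, and $c_i$ are real numbers with $\sum c_i^2=1$, then $\|[c_ic_jf(g_i^{-1}g_j)]\|_1\le\|f\|$.
\end{lemma}

\begin{proof}
Let $a,b$ be the operators with columns $\xi_i,\zeta_i$. The first two bounds follow from $\|a^*b\|_1\le\|a\|_2\|b\|_2$ and $a^*a-b^*b=a^*(a-b)+(a-b)^*b$. If $f$ is positive, the last matrix is positive with trace $\|f\|$. The general case follows from the Jordan decomposition of $f$.
\end{proof}

\subsection{The layers of a density}

Let $\rho$ be a density of rank at most $n$ on a Hilbert space $\mathcal K$, and let $d\ge1$ be an integer. The \emph{layers} of $d\rho$ are the projections $P_k=1_{[k,\infty)}(d\rho)$ for $k=1,2,\dots$. Put $\rho'=\frac1d\sum_kP_k=\frac1d\lfloor d\rho\rfloor$. Then
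\begin{equation}\label{eq:floor}
0\le\rho'\le\rho,\qquad\Tr(\rho-\rho')\le n/d.
\end{equation}
The next lemma is a discrete form of Connes' joint distribution argument \cite{Con}.

\begin{lemma}\label{lem:layers}
For each unitary $x$ on $\mathcal K$ there are unitaries $y_k$ on $P_k\mathcal K$, extended by zero, such that
\[
\frac1d\sum_k\|xP_k-y_k\|_2^2\le2\|x\rho^{1/2}x^*-\rho^{1/2}\|_2+4\sqrt{n/d}.
\]
\end{lemma}

\begin{proof}
Choose $y_k$ with $P_kxP_k=y_k|P_kxP_k|$. Then
\[
\|xP_k-y_k\|_2^2=2\Tr(P_k-|P_kxP_k|)\le2\Tr(P_k-|P_kxP_k|^2)=\|P_k-xP_kx^*\|_2^2.
\]
Let $a=d\rho'$ and $b=xax^*$. Take orthonormal eigenbases $(e_i)$ and $(f_j)$ for them, with integer eigenvalues $\alpha_i$ and $\beta_j$. By Cauchy--Schwarz,
\[
\sum_k\|P_k-xP_kx^*\|_2^2=\sum_{i,j}|\alpha_i-\beta_j|\,|\langle e_i,f_j\rangle|^2\le\|a^{1/2}-b^{1/2}\|_2\,\|a^{1/2}+b^{1/2}\|_2.
\]
This is at most $2d\|\rho'^{1/2}-x\rho'^{1/2}x^*\|_2$. Finally, $\|\rho^{1/2}-\rho'^{1/2}\|_2\le\sqrt{n/d}$ by \eqref{eq:PS} and \eqref{eq:floor}.
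\end{proof}

\section{Rounding channels to unitaries}\label{sec:round}

\subsection{Inner functions}

Let $H$ be the Hilbert space of formal power series $f=\sum_\alpha f_\alpha z^\alpha$ with
\[
\|f\|^2=\sum_\alpha\|f_\alpha\|_{\HS}^2<\infty.
\]
Here $z^\alpha$ runs over words in noncommuting variables $z_1,\dots,z_n$, and the coefficients $f_\alpha\in M_d(\C)$ commute with the variables. The series for which both left and right multiplication are bounded on $H$ form a Banach algebra $\mathcal B$, normed by the larger of the two operator norms. This norm dominates the norm of $H$, and equals $\|\cdot\|_{\op}$ on constants.

Call $f\in\mathcal B$ \emph{inner} if both multiplications are isometries. This is a two-sided version of the usual notion on Fock space (cf.\ \cite{Pop}). Testing on constants shows that an inner $f$ satisfies
\begin{equation}\label{eq:inner}
\sum_\alpha f_\alpha^*f_\alpha=\sum_\alpha f_\alpha f_\alpha^*=I.
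\end{equation}
Under the hypotheses of Theorem \ref{thm:round}, the series $\sum a_iz_i$ is inner.

For a matrix $\xi$ with $\|\xi\|_{\op}<1$, put $D_\xi=(I-\xi^*\xi)^{1/2}$. The classical M\"obius transformation of the matrix ball is given by the formula
\[
M_\xi(f)=\xi+D_{\xi^*}f(I+\xi^*f)^{-1}D_\xi.
\]

\begin{lemma}\label{lem:mobius}
If $f$ is inner, so is $M_\xi(f)$. Uniformly over inner $f$ and $\|\xi\|_{\op}\le1/2$, we have in $\mathcal B$
\[
M_\xi(f)=f+(\xi-f\xi^*f)+\big(f\xi^*f\xi^*f-\tfrac12\xi\xi^*f-\tfrac12f\xi^*\xi\big)+O(\|\xi\|_{\op}^3).
\]
\end{lemma}

\begin{proof}
The expansion follows from the power series for the inverse and the square roots. The matrix $U=\left(\begin{smallmatrix}\xi&D_{\xi^*}\\D_\xi&-\xi^*\end{smallmatrix}\right)$ is unitary. For $y\in H$ put $k=(I+\xi^*f)^{-1}D_\xi y$. Then $U$ sends the column $(y,fk)$ to the column $(M_\xi(f)y,k)$. Since $\|fk\|=\|k\|$, we get $\|M_\xi(f)y\|=\|y\|$.

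For right multiplication put $k=yD_{\xi^*}(I+f\xi^*)^{-1}$. Then $(y,kf)U=(yM_\xi(f),k)$ as rows, and the same argument applies.
\end{proof}

\subsection{The random walk}

The formula defining $\En$ makes sense on $H$, and $\En(f)=\sum_\alpha\En(f_\alpha)$. For inner $f$ with constant term $f_\emptyset$, put $\var(f)=1-\|f_\emptyset\|_{\HS}^2$.

\begin{lemma}[One step]\label{lem:step}
Let $0<h\le1/(16d)$ and let $f$ be inner. There is a random inner $f'$, taking countably many values, such that
\[
\E\var(f')\le(1-h)\var(f)+O_d(h^{3/2}),\qquad
\E\,\En(f')\le(1+19h)\En(f)+O_d(h^{3/2}).
\]
The implied constants depend only on $d$.
\end{lemma}

\begin{proof}
Let $X=f_\emptyset$, and let $(b_j)$ list the other nonzero coefficients. By \eqref{eq:inner},
\[
p:=\sum b_j^*b_j=I-X^*X,\qquad q:=\sum b_jb_j^*=I-XX^*,\qquad\sum\|b_j\|^2=\var(f).
\]
If $\var(f)=0$, take $f'=f$. Otherwise choose $j$ with probability $\|b_j\|^2/\var(f)$, and independently choose a uniform cube root of unity $\zeta$. Set
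\[
\beta=\zeta\sqrt{\var(f)}\,b_j/\|b_j\|,\qquad f'=M_{\sqrt h\beta+hX}(f).
\]
Since $\|\beta\|_{\op}\le\sqrt d$ and $\|X\|_{\op}\le1$, Lemma \ref{lem:mobius} applies. Terms containing a factor $\zeta^{\pm1}$ or $\zeta^{\pm2}$ have mean zero, while $\E\beta^*\beta=p$ and $\E\beta\beta^*=q$. Hence, for any linear operator $T$ on $H$ of norm at most $2$,
\begin{equation}\label{eq:generator}
\E\|Tf'\|^2=\|Tf\|^2+h\Big(\sum_j\|Tb_j\|^2+\sum_j\|T(fb_j^*f)\|^2+2\re\langle Tf,T\Delta\rangle\Big)+O_d(h^{3/2}),
\end{equation}
where
\[
\Delta=X-fX^*f-\tfrac12qf-\tfrac12fp.
\]

First let $T$ extract the constant term. The constant term of $\Delta$ is zero, so the coefficient of $h$ in \eqref{eq:generator} is at least $\var(f)$. This proves the first inequality.

Next fix $s\in S$. Write $\tilde y=v_s^*yu_s$ for $y\in H$, and take $Ty=y-\tilde y$. The map $y\mapsto\tilde y$ preserves inner functions, and sends $fb^*f$ to $\tilde f\tilde b^*\tilde f$. Put
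\[
e=\|Tf\|,\qquad e_0=\|TX\|,\qquad e_1^2=\sum_j\|Tb_j\|^2,
\]
so that $e^2=e_0^2+e_1^2$. For any constant $b$,
\[
T(fb^*f)=(Tf)b^*f+\tilde f(Tb)^*f+\tilde f\tilde b^*(Tf).
\]
Multiplication by $f$ or $\tilde f$ on either side is isometric. Using also $\sum b_j^*b_j\le I$, $\sum\tilde b_j\tilde b_j^*\le I$ and $\|X\|_{\op}\le1$, we obtain
\[
\Big(\sum_j\|T(fb_j^*f)\|^2\Big)^{1/2}\le2e+e_1,\qquad\|T(fX^*f)\|\le2e+e_0.
\]
Further, $T(qf)=q\,Tf+(\tilde X\tilde X^*-XX^*)\tilde f$. As $q\ge0$, this gives $-\re\langle Tf,T(qf)\rangle\le2ee_0$. The same bound holds with $fp$ in place of $qf$. Finally, $\langle Tf,TX\rangle=e_0^2$. The coefficient of $h$ in \eqref{eq:generator} is therefore at most
\begin{align*}
e_1^2+(2e+e_1)^2+2e_0^2+2e(2e+e_0)+4ee_0&=10e^2+e(6e_0+4e_1)\\
&\le(10+\sqrt{52})e^2\le19e^2.
\end{align*}
Averaging over $s$ proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}]
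Every unitary has energy at most $4$, and $U(d)$ is compact, so we may assume $0<\delta<1$. Define $t>0$ by $\exp(-t)=\delta^{1/20}$. Start from $\sum a_iz_i$ and apply Lemma \ref{lem:step} $N$ times with $h=t/N$. As $N\to\infty$ with $d$ fixed, the resulting random inner function $f$ satisfies
\[
\E\var(f)\le\exp(-t)+o(1),\qquad\E\,\En(f)\le\exp(19t)\,\delta+o(1).
\]
Write its constant term as $X=w|X|$ with $w$ unitary. Then
\[
\|X-w\|_{\HS}^2=\tr\big((I-|X|)^2\big)\le\tr(I-|X|^2)=\var(f).
\]
Thus $\En(w)\le2\En(X)+2\En(w-X)\le2\En(f)+8\var(f)$. Taking expectations gives $\min_w\En(w)\le10\delta^{1/20}+o(1)$. Now let $N\to\infty$.
\end{proof}

\section{Proof of rigidity and hyperfiniteness}\label{sec:main}

\subsection{From dilations to channels}

\begin{definition}
Fix $x\in U(n)^S$. An \emph{$x$-model} of $u\in U(d)^S$ is a finite family $V=(V_j)$ of $n\times d$ matrices with $\sum V_j^*V_j=I_d$. Its \emph{density} and \emph{defect} are
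\[
\rho(V)=\frac1d\sum_jV_jV_j^*,\qquad\df(V)=\frac1{d|S|}\sum_{s,j}\|x_sV_j-V_ju_s\|_2^2.
\]
\end{definition}

\begin{proposition}[Gluing]\label{prop:glue}
Let $V,W$ be $x$-models of $u,v\in U(d)^S$. There is $w\in U(d)$ with
\[
\max_s\|wu_sw^*-v_s\|_{\HS}\le C\big(\df(V)+\df(W)+\|\rho(V)-\rho(W)\|_1\big)^{1/40}.
\]
\end{proposition}

\begin{proof}
Suppose first that $\rho(V)=\rho(W)=\rho$. Taking inverses on the support of $\rho$, put
\[
a_{kj}=W_k^*(d\rho)^{-1/2}V_j.
\]
This composes one model with the transpose channel \cite{Petz} of the other. The ranges of all $V_j$ and $W_k$ lie in the support of $\rho$, so $\sum a_{kj}^*a_{kj}=\sum a_{kj}a_{kj}^*=I$.

Consider the block row $Z=d^{-1/2}(V_1,V_2,\dots,W_1,W_2,\dots)$. Let $U_s$ be block diagonal, with one block $u_s$ for each $V_j$ and one block $v_s$ for each $W_k$. We have $|x_sZ|=|Z|$ and $|ZU_s|=U_s^*|Z|U_s$. By \eqref{eq:AY},
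\[
\big\||Z|U_s-U_s|Z|\big\|_2^2\le2\|x_sZ-ZU_s\|_2^2.
\]
Since $ZZ^*=2\rho$, we have $|Z|=Z^*(2\rho)^{-1/2}Z$. The two off-diagonal corners of this matrix consist of the blocks $(2d)^{-1/2}a_{kj}$ and their adjoints. Keeping only these corners and averaging over $s$ gives
\[
\sum_{k,j}\En(a_{kj})\le2\df(V)+2\df(W).
\]
Theorem \ref{thm:round} now gives the result, because $\max_s\|wu_sw^*-v_s\|_{\HS}^2\le|S|\,\En(w)$.

In general, let $\nu$ be the positive part of $\rho(W)-\rho(V)$, and put $t=\Tr\nu=\frac12\|\rho(V)-\rho(W)\|_1$. Adjoin to $V$ the matrices $\nu^{1/2}e_{ij}$, where $e_{ij}$ are the $n\times d$ matrix units, and divide the whole family by $\sqrt{1+t}$. The result is an $x$-model of $u$ with density $(\rho(V)+\nu)/(1+t)$ and defect at most $\df(V)+4t$. Do the same to $W$ with the negative part. The two new densities agree, so the first case applies.
\end{proof}

\subsection{From approximate representations to dilations}

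Let $F$ be $\eps$-F\o lner. For each $s\in S$, extend the partial map $g\mapsto sg$ of $F$ to a permutation of $F$. Let $x_s$ be the corresponding unitary on $\ell^2(F)$.

\begin{lemma}\label{lem:model}
If $\varphi$ is an $(F,\delta)$-representation, then $(\varphi(s))_{s\in S}$ has an $x$-model with density $\rho_F(\varphi)$ and defect at most $\delta^2+4\eps$.
\end{lemma}

\begin{proof}
For $1\le j\le d$, let row $g$ of $V_j$ be row $j$ of $|F|^{-1/2}\varphi(g)^*$. Then $\sum V_j^*V_j=I$ and $\rho(V)=\rho_F(\varphi)$. If $g,sg\in F$, the rows indexed by $sg$ contribute
\[
|F|^{-1}\|\varphi(g)^*-\varphi(sg)^*\varphi(s)\|_{\HS}^2\le\delta^2/|F|
\]
to $\frac1d\sum_j\|x_sV_j-V_j\varphi(s)\|_2^2$. There are at most $\eps|F|$ other row indices, and each contributes at most $4/|F|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Apply Lemma \ref{lem:model} to $\varphi$ and $\psi$, and then Proposition \ref{prop:glue}.
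\end{proof}

\subsection{From Gram matrices to blocks}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Put $n=|F|$. If $d<n/\eps$, use a single block. So assume $d\ge n/\eps$. We may also assume $\eps+\delta^2\le1$.

Let $V$ be the model of Lemma \ref{lem:model}, let $\rho$ be its density, and put $K=d^{-1/2}(V_1,\dots,V_d)$. The adjoints of $x_sK$ and $K\varphi(s)^{\oplus d}$ have absolute values $x_s\rho^{1/2}x_s^*$ and $\rho^{1/2}$. By \eqref{eq:AY},
\begin{equation}\label{eq:sqrt}
\frac1{|S|}\sum_s\|x_s\rho^{1/2}x_s^*-\rho^{1/2}\|_2\le\sqrt{2\df(V)}.
\end{equation}
Let $P_k$ be the layers of $d\rho$, and let $y_{s,k}$ be given by Lemma \ref{lem:layers} for $x_s$. Put $\ell=d-\sum_k\Tr P_k$, so that $0\le\ell\le n$. On the $d$-dimensional space $\bigoplus_kP_k\ell^2(F)\oplus\C^\ell$, define
\[
v_s=\bigoplus_ky_{s,k}\oplus I_\ell.
\]
All these blocks have dimension at most $n$.

We construct an $x$-model $W$ of $v$. For each nonzero $P_k$, take the projection onto the $k$-th summand followed by its inclusion in $\ell^2(F)$. If $\ell>0$, take also the maps $\ell^{-1/2}(d\rho-d\rho')^{1/2}e_{ij}$ on the last summand, where $e_{ij}$ are the $n\times\ell$ matrix units. Since $\Tr(d\rho-d\rho')=\ell$, this is a model, and its density is exactly $\rho$. By Lemma \ref{lem:layers} and \eqref{eq:sqrt},
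\[
\df(W)\le2\sqrt{2\df(V)}+4\sqrt{n/d}+4n/d\le C(\eps+\delta^2)^{1/2}.
\]
By Proposition \ref{prop:glue}, a conjugate of $v$ has the required properties.
\end{proof}

\section{Application to stability rate and radius}\label{sec:criterion}

\subsection{Consequences in every dimension}

Theorem \ref{thm:rigid} reduces the estimation of the global defect to a question about traces.

\begin{corollary}\label{cor:alld}
Let $F\subset B(r)$ be $\eps$-F\o lner, and let $\varphi:B(r)\to U(d)$ have $L_r(\varphi)\le\delta$. Let $\gamma$ be the minimum of $\|\rho_F(\varphi)-\rho_F(\pi)\|_1$ over representations $\pi:\Gamma\to U(d)$. Then
\[
\frac{\gamma}{2r}-\delta\le G(\varphi)\le C(\eps+\delta^2+\gamma)^{1/40}.
\]
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{thm:rigid}. If $\pi$ attains $G(\varphi)$, then $\|\varphi(g)-\pi(g)\|_{\HS}\le r(G(\varphi)+\delta)$ on $B(r)$. Lemma \ref{lem:gram} gives the lower bound.
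\end{proof}

Even when $\Gamma$ is not stable, a bounded number of traces certifies that a tuple is near a representation.

\begin{corollary}[Testing]\label{cor:test}
Let $F\subset B(r)$ be $\eps$-F\o lner. There is a list of at most $|F|^2+|S||F|$ words in the free group on $S$, each of length at most $2r+1$, with the following property. Suppose $u\in U(d)^S$ and a representation $\pi:\Gamma\to U(d)$ satisfy
\[
|\tr W(u)-\tr\pi(W)|\le\eps/\sqrt{|F|}
\]
for every word $W$ in the list. Then $\max_s\|wu_sw^*-\pi(s)\|_{\HS}\le C\eps^{1/40}$ for some $w\in U(d)$.
\end{corollary}

\begin{proof}
Choose words $W_g$ of length at most $r$ representing $g\in F\cup S$, with $W_s=s$. List the words $W_g^{-1}W_h$ for $g,h\in F$, and $W_{sg}^{-1}sW_g$ for $g,sg\in F$. The second family shows that $\varphi(g)=W_g(u)$ is an $(F,\sqrt{2\eps})$-representation. The first gives $\|\rho_F(\varphi)-\rho_F(\pi)\|_1\le\sqrt{|F|}\,\|\rho_F(\varphi)-\rho_F(\pi)\|_2\le\eps$. Apply Theorem \ref{thm:rigid}.
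\end{proof}

\subsection{From closing to stability}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(i)]
Fix a $\gamma$-F\o lner set $F\subset B(r)$ and a $(\delta^2/r)$-F\o lner set $F'\subset B(R-r)$. Let $L_R(\varphi)\le\delta$. On $\ell^2(\Gamma;M_d(\C))$, the action $\lambda$ commutes with right multiplication by matrices. Define a unit vector $\Omega$ and a state $\omega$ by
\[
\Omega(k)=|F'|^{-1/2}1_{F'}(k)\,\varphi(k)^*,\qquad\omega(g)=\langle\Omega,\lambda(g)\Omega\rangle.
\]
For $g\in B(r)$ we have $|gF'\setminus F'|\le\delta^2|F'|$. Therefore
\begin{equation}\label{eq:Omega}
\|\lambda(g)\Omega-\Omega\varphi(g)\|^2\le\delta^2+\frac{|gF'\triangle F'|}{|F'|}\le(2\delta)^2.
\end{equation}
The vector $\lambda(s)\Omega$ defines the state $\omega^s$, and $\Omega\varphi(s)$ defines $\omega$. Hence $\omega$ is $4\delta$-invariant, and $4\delta\le\eta$. Also $\langle\Omega\varphi(g),\Omega\varphi(h)\rangle=\tr(\varphi(g)^*\varphi(h))$. By \eqref{eq:Omega} and Lemma \ref{lem:gram},
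\[
\|\rho_F(\varphi)-\rho_F(\omega)\|_1\le4\delta\le\gamma.
\]
The closing property now gives a finite-dimensional trace $\chi$ with $\|\rho_F(\varphi)-\rho_F(\chi)\|_1\le2\gamma$.

The Gram matrices of finite-dimensional traces have a finite $\gamma$-net. So, at the cost of another $\gamma$, we may assume that $\chi$ only involves representations of dimension at most some $D$ independent of $\varphi$ and $d$. By Carath\'eodory's theorem, $\rho_F(\chi)$ is a convex combination $\sum_jp_j\rho_F(\pi_j)$ of at most $|F|^2$ terms, with $d_j=\dim\pi_j\le D$.

Take $\lfloor p_jd/d_j\rfloor$ copies of each $\pi_j$, and add trivial summands to get a representation $\pi$ of dimension $d$. At most $D|F|^2$ trivial summands are needed. For $d\ge D|F|^2/\gamma$ it follows that $\|\rho_F(\varphi)-\rho_F(\pi)\|_1\le5\gamma$. Theorem \ref{thm:rigid} gives $G(\varphi)\le C\gamma^{1/40}$.
\end{proof}

\subsection{From stability to closing}

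\begin{proof}[Proof of Theorem \ref{thm:criterion}(ii)]
Let $\omega$ be $\eta$-invariant and let $F\subset B(r)$ be nonempty. Let $F'$ run through a F\o lner sequence, and put $\xi=|F'|^{-1/2}1_{F'}$. Choose integers $d$ along the sequence with $|F'|/d\to0$. All $o(1)$ terms refer to this limit.

Define a density on $\ell^2(\Gamma)$, of rank at most $|F'|$, by
\[
\rho_{k,l}=\xi(k)\xi(l)\,\omega(lk^{-1}).
\]
It is the transpose of a Gram matrix. For each fixed $g$,
\[
\Tr(\rho\lambda(g))=\omega(g)\sum_k\xi(k)\xi(gk)=\omega(g)+o(1).
\]
Conjugating $\rho$ by $\lambda(g)$ replaces $\xi$ by $\lambda(g)\xi$ and $\omega$ by $\omega^g$. For $g\in B(R)$, Lemma \ref{lem:gram} therefore gives
\[
\|\lambda(g)\rho\lambda(g)^*-\rho\|_1\le\|\omega^g-\omega\|+2\|\lambda(g)\xi-\xi\|\le R\eta+o(1).
\]

Let $P_k$ be the layers of $d\rho$. The space $\mathcal H=\bigoplus_kP_k\ell^2(\Gamma)$ has dimension $d'=(1-o(1))d$. Let $\Omega:\mathcal H\to\bigoplus_k\ell^2(\Gamma)$ be the inclusion divided by $\sqrt{d'}$. We view $\Omega$ as a unit vector in the space of Hilbert--Schmidt operators, on which $\lambda$ acts from the left. By \eqref{eq:floor},
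\begin{equation}\label{eq:state}
\langle\Omega,\lambda(g)\Omega\rangle=\frac d{d'}\Tr(\rho'\lambda(g))=\omega(g)+o(1).
\end{equation}
For $g\in B(R)$, let $\varphi(g)\in U(\mathcal H)$ be the direct sum of the unitaries given by Lemma \ref{lem:layers} for $x=\lambda(g)$. By that lemma and \eqref{eq:PS}, eventually
\[
\|\lambda(g)\Omega-\Omega\varphi(g)\|_2^2\le2\sqrt{R\eta}+o(1)\le(\delta\kappa/3)^2.
\]
Since $\|\Omega a\|_2=\|a\|_{\HS}$ for operators $a$ on $\mathcal H$, three applications of this bound give $L_R(\varphi)\le\delta$.

As $d'\to\infty$, the stability property eventually provides a representation $\pi$ on $\mathcal H$ within $\kappa$ of $\varphi$ on $S$. Then $\|\lambda(g)\Omega-\Omega\pi(g)\|_2\le4r\kappa/3$ for all $g\in B(r)$. Lemma \ref{lem:gram} and \eqref{eq:state} give
\[
\|\rho_F(\omega)-\rho_F(\pi)\|_1\le8r\kappa/3+o(1),
\]
which is eventually at most $3r\kappa$.
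\end{proof}

\section{A polynomial closing lemma for wreath products}\label{sec:wreath}

Let $\Gamma=N\rtimes\Z^m$ with $N=\bigoplus_{\Z^m}A$. Fix a finite symmetric generating set $S_A$ of $A$, and write $a_i\in N$ for the lamp $a\in A$ at site $i$. The set $S$ consists of the $a_0$ with $a\in S_A$, together with the standard basis vectors of $\Z^m$ and their negatives. In this section constants may depend on $A$, $S_A$ and $m$, and all radii are integers at least $2$.

Put $Q_t=[-t,t]^m\cap\Z^m$. The dual of $N$ is $X=\widehat A^{\,\Z^m}$, with the action $(gx)_i=x_{i-g}$. Give $\widehat A$ the metric $\dist(k,k')=\max_{a\in S_A}|k(a)-k'(a)|$, and put $\dist_t(x,y)=\max_{i\in Q_t}\dist(x_i,y_i)$.

For a function $f$ on $\Gamma$, let $\|f\|_{(t)}$ be the maximum of $\|\rho_F(f)\|_1$ over nonempty $F\subset B(t)$. For a complex measure $\nu$ on $X$ and $g\in\Z^m$, let $[\nu,g]$ be the function supported on $Ng$ with
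\[
[\nu,g](ng)=\int x(n)\,d\nu(x).
\]

\begin{lemma}\label{lem:coset}
We have $\|[\nu,g]\|_{(t)}\le|\nu|(X)$, and the left side vanishes if $g\notin Q_{2t}$. Moreover, $\|[\delta_x-\delta_y,g]\|_{(t)}\le2t\dist_{3t}(x,y)$.
\end{lemma}

\begin{proof}
An element of $B(t)$ has the form $kn$, where $k\in Q_t$ and $n$ is a product of at most $t$ lamps $a_i$ with $a\in S_A$ and $i\in Q_t$. If $k'-k=g$, then $(kn)^{-1}k'n'=n^{-1}(gn'g^{-1})g$. Hence
\[
\rho_F([\delta_x,g])=D_xMD'_x.
\]
Here $D_x$ and $D'_x$ are diagonal unitaries with entries $\overline{x(n)}$ and $x(gn'g^{-1})$, and $M=|F|^{-1}[\langle\delta_{k+g},\delta_{k'}\rangle]$. By Lemma \ref{lem:gram}, $\|M\|_1\le1$, and $M=0$ unless $g\in Q_{2t}$. For $g\in Q_{2t}$, replacing $x$ by $y$ changes each diagonal entry by at most $t\dist_{3t}(x,y)$. All the claims follow.
\end{proof}

\subsection{Approximation by monomial states}

Let $\Lambda\le\Z^m$ have finite index, let $x\in X$ be fixed by $\Lambda$, and let $\theta$ be a character of $\Z^m$. The associated \emph{monomial state} is
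\[
\omega_{x,\Lambda,\theta}=\sum_{g\in\Lambda}\theta(g)[\delta_x,g].
\]
It is a one-dimensional character of $N\rtimes\Lambda$, extended by zero. The average of $\omega_{hx,\Lambda,\theta}$ over $h\in\Z^m/\Lambda$ is the normalized character of the induced representation, whose dimension is $[\Z^m:\Lambda]$.

\begin{lemma}\label{lem:monomial}
Let $\omega$ be $\eta$-invariant, with $0<\eta\le1$. For every $t$ there is a mixture $\omega'$ of monomial states, with indices at most $t^C$, such that $\|\omega-\omega'\|_{(t)}\le t^C\sqrt\eta$.
\end{lemma}

\begin{proof}
Let $(\pi,\Omega)$ be the GNS representation of $\omega$, and let $E$ be the spectral measure of $\pi|_N$ on $X$. Then $\pi(g)E(b)\pi(g)^*=E(gb)$ for $g\in\Z^m$. We have $\omega=\sum_g[\nu_g,g]$, where $\nu_g(b)=\langle\Omega,E(b)\pi(g)\Omega\rangle$ and $|\nu_g|(X)\le1$.

Conjugation by $n\in N$ multiplies an element of $C(X)g\subset C^*(\Gamma)$ by the function $x(n)\overline{(g^{-1}x)(n)}$. Approximate invariance thus gives
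\begin{equation}\label{eq:periodic}
\int|x(n)-(g^{-1}x)(n)|\,d|\nu_g|(x)\le|n|\,\eta,
\end{equation}
where $|n|$ is the word length.

\emph{A partition of $X$.} Put $W=(12m+3)t$. Cut the circle into equal arcs of length $\alpha$ comparable to $\sqrt\eta$, with a uniformly random rotation. Partition $X$ into cells according to the arcs containing $x(a_i)$, for $a\in S_A$ and $i\in Q_W$. Each cell has $\dist_W$-diameter at most $\alpha$. Two points $x,y$ lie in different cells with probability at most $\frac C\alpha\sum_{a,i}|x(a_i)-y(a_i)|$. By \eqref{eq:periodic}, we can fix a partition into nonempty cells $c$ such that
\begin{equation}\label{eq:cells}
\sum_{g\in Q_{2t}}|\nu_g|\Big(X\setminus\bigcup_c(c\cap gc)\Big)\le t^C\eta/\alpha.
\end{equation}
By Bochner's theorem there are positive measures $\sigma_c$ on the dual of $\Z^m$, with total masses summing to one, such that
\[
\nu_g(c\cap gc)=\langle E(c)\Omega,\pi(g)E(c)\Omega\rangle=\int\theta(g)\,d\sigma_c(\theta).
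\]

\emph{A periodic point near each cell.} Fix a cell $c$ and a point $x\in c$. Let $\Sigma=\{g\in Q_{2t}:c\cap gc\ne\emptyset\}$, a symmetric set, and let $\Lambda$ be the subgroup it generates. Comparison with a point of $c\cap gc$ shows that $\dist(x_i,x_{i+g})\le2\alpha$ whenever $g\in\Sigma$ and $i,i+g\in Q_W$.

Suppose $i,j\in Q_{3t}$ and $j-i\in\Lambda$. Write $j-i$ as a sum of elements of $\Sigma$, and append the vector $i-j$. The Steinitz lemma \cite{GS} states that vectors of norm at most $6t$ in an $m$-dimensional normed space, with sum zero, can be ordered so that all partial sums have norm at most $6mt$. Rotate this order cyclically so that $i-j$ comes last. The partial sums now have sup norm at most $12mt$. We obtain a path from $i$ to $j$ inside $Q_W$ with steps in $\Sigma$. After erasing loops,
\[
\dist(x_i,x_j)\le2\alpha|Q_W|.
\]

Next we enlarge $\Lambda$ to a subgroup $\Lambda_c$ of index at most $t^C$, with $\Lambda_c\cap Q_{6t}=\Lambda\cap Q_{6t}$. Complete a maximal linearly independent subset of $\Sigma$ to a basis of $\mathbb Q^m$ using standard basis vectors. By Cramer's rule, elements of $Q_{6t}$ have coordinates of size less than $\ell=m!(6t)^m+1$ in this basis. So it suffices to adjoin to $\Lambda$ the $\ell$-th multiples of the added vectors.

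Define $x_c\in X$ to be constant on each coset of $\Lambda_c$. On a coset meeting $Q_{3t}$, use the value $x_i$ at one point $i$ of the intersection. On other cosets use any value. Then $\dist_{3t}(x_c,y)\le t^C\alpha$ for all $y\in c$.

\emph{Conclusion.} Set $\omega'=\sum_c\int\omega_{x_c,\Lambda_c,\theta}\,d\sigma_c(\theta)$. For $g\in Q_{2t}$, the set $c\cap gc$ is empty unless $g\in\Lambda_c$. So the part of $\omega'$ supported on $Ng$ is $\sum_c\nu_g(c\cap gc)[\delta_{x_c},g]$. Lemma \ref{lem:coset} and \eqref{eq:cells} give $\|\omega-\omega'\|_{(t)}\le t^C(\eta/\alpha+\alpha)$.
\end{proof}

\subsection{From monomial states to traces}

\begin{lemma}\label{lem:sampling}
Given $x,\Lambda$ as above and radii $r,L$, there is a random $\Lambda$-fixed point $y\in X$ with $\Z^m$-invariant law such that, for every $\theta$,
\[
\Big\|\frac1{|Q_L|}\sum_{h\in Q_L}\omega_{hx,\Lambda,\theta}-\E\,\omega_{y,\Lambda,\theta}\Big\|_{(r)}\le r^C/L.
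\]
\end{lemma}

\begin{proof}
We use the correlated sampling procedure of Kleinberg and Tardos \cite{KT}. Let $p$ be the image in $H=\Z^m/\Lambda$ of the uniform distribution on $Q_L$. Take independent uniform pairs $(z_k,u_k)\in H\times[0,1]$ for $k\ge1$. For $i\in H$, let $z(i)=z_k$, where $k$ is the first index with $u_k<p(z_k-i)$. Put $y_i=x_{i-z(i)}$.

Translating all $z_k$ translates $y$, so the law of $y$ is invariant. The variable $z(0)$ has law $p$. By considering the first index accepted by at least one of $0$ and $i$, we see that for $i\in Q_{3r}$,
\[
\mathbb P\big(z(i)\ne z(0)\big)\le\sum_{j\in H}|p(j-i)-p(j)|\le3mr/L.
\]
So, outside an event of probability at most $3mr|Q_{3r}|/L$, the points $y$ and $z(0)x$ agree on $Q_{3r}$. In that case their monomial states have $\|\cdot\|_{(r)}$-distance zero, by Lemma \ref{lem:coset}. In every case the distance is at most $2$. Take expectations.
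\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wreath}]
Let $\omega$ be $\eta$-invariant. Fix $r,L$, and take $\omega'$ from Lemma \ref{lem:monomial} with $t=r+mL$. Let $h\in Q_L$. By Lemma \ref{lem:gram}, $\|\omega-\omega^h\|_{(r)}\le mL\eta$. Since $\rho_F(f^h)$ is $\rho_{Fh}(f)$ up to relabelling, we have $\|\omega^h-(\omega')^h\|_{(r)}\le t^C\sqrt\eta$. Also $(\omega_{x,\Lambda,\theta})^h=\omega_{hx,\Lambda,\theta}$.

Average over $h$, and apply Lemma \ref{lem:sampling} to each monomial state in $\omega'$. We obtain a mixture $\chi$ of normalized characters of dimension at most $t^C$, with
\[
\|\omega-\chi\|_{(r)}\le mL\eta+t^C\sqrt\eta+r^C/L.
\]
The Gram matrices of such characters form a compact set, so for each $F$ the mixture can be replaced by a finite convex combination. Take $L$ to be a large power of $r$, and then $1/\eta$ to be a larger one. This proves $\Cl(r,r^{-C},1/r)$, with $D\le r^C$.

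It remains to bound the F\o lner radius. Choose an $O(1/\ell)$-F\o lner box $F_A\subset A$ of radius $O(\ell)$. The set
\[
\{kn:\ k\in Q_\ell,\ n\in(F_A)^{Q_\ell}\}
\]
is $O(1/\ell)$-F\o lner in $\Gamma$ and has radius $O(\ell^{m+1})$. Thus $\FRad(\eps)=O(\eps^{-m-1})$. Apply Theorem \ref{thm:criterion}(i) with $\gamma$ a small constant times $\kappa^{40}$, and $r=\max(\FRad(\gamma),\lceil1/\gamma\rceil)$. Then $R$ and $1/\delta$ are polynomial in $1/\kappa$, and $D|B(r)|^2/\gamma\le\exp(\kappa^{-C})$.
\end{proof}

\appendix
\section{Pointwise comparison of characters is not enough}\label{sec:lower}

\begin{proposition}
Let $\Gamma=\Z/2\wr\Z$ with its standard generators. For all large $d$ there are representations $\pi,\pi':\Gamma\to U(d)$ whose normalized characters differ by $O(d^{-1/8})$ on $B(\lfloor d^{1/4}\rfloor)$, but which satisfy
\[
\min_{w\in U(d)}\max_{s\in S}\|w\pi(s)w^*-\pi'(s)\|_{\HS}\ge c/\log d
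\]
for a universal constant $c>0$.
\end{proposition}

\begin{proof}
Choose independent uniform strings $x,x'\in\{\pm1\}^{\Z/d}$. In both representations let the generator of $\Z$ act by the cyclic shift. Let the lamp act by $\operatorname{diag}(x)$ in $\pi$ and by $\operatorname{diag}(x')$ in $\pi'$.

Put $R=\lfloor d^{1/4}\rfloor$. Elements of $B(R)$ outside the lamp subgroup have trace zero. The normalized trace of a nontrivial lamp element of $B(R)$ has mean zero, and changes by at most $2R/d$ when one bit changes. By the bounded differences inequality, its absolute value exceeds $\tau$ with probability at most $2\exp(-\tau^2d/(2R^2))$. Since $|B(R)|\le4^R$, the first assertion holds with probability tending to one.

With probability at least $1-1/d$, the two strings have no common cyclic subword of length $\ell=\lceil3\log_2d\rceil$. Let $H$ be the lamp group on the sites $0,\dots,\ell-1$. Then $\pi|_H$ and $\pi'|_H$ have no common irreducible constituent. So, for every $w$, the average of $\|w\pi(h)w^*-\pi'(h)\|_{\HS}^2$ over $h\in H$ equals $2$. Every $h\in H$ has length at most $3\ell$, which gives the lower bound.
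\end{proof}

\end{document}
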